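\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tg}{\tilde{\mathfrak{g}}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\SB}{\mathsf{SB}}
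\newcommand{\HC}{\mathsf{HC}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\cU}{\check{U}}
\newcommand{\tE}{\tilde{E}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\us}{{\underline{s}}}
\newcommand{\iso}{\xrightarrow{\sim}}
\newcommand{\Hilt}{\textnormal{HCTilt}}
\newcommand{\Mod}{\textnormal{-mod}}
\newcommand{\bimod}{\textnormal{-bimod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
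\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\title[Quantum Harish-Chandra bimodules via Morita theory]
{Quantum Harish-Chandra bimodules and the affine Hecke category via Morita theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vu has identified the principal block of quantum Harish-Chandra bimodules at an odd root of
unity with equivariant bimodules over the non-commutative Springer resolution, and its derived
category with the affine Hecke category. We give a short proof of these results. It rests on a
Morita equivalence over the Steinberg block and never deforms the quantum parameter.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $G$ be a simply connected complex semisimple group with Lie algebra $\g$. Soergel \cite{So}
described Harish-Chandra bimodules over $U(\g)$ in terms of bimodules attached to the Weyl group.
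For a quantum group at a root of unity, the affine Weyl group takes over this role. Such a
description was predicted by Losev \cite{Lo2} and proved by Vu \cite{Vu}. The purpose of this
paper is to simplify the proof.

Let $\e$ be a root of unity of odd order $\ell$. We assume that $\ell$ exceeds the Coxeter number
and is prime to the order of the center of $G$. If $\g$ has a factor of type $G_2$, we also
assume $3\nmid\ell$. These are the hypotheses of \cite{Vu}, where the last one is implicit in the
use of a Frobenius map that multiplies all weights by $\ell$.

Let $\cU$ be the Lusztig form at $\e$. The reflection equation algebra $U^{fin}\cong O_\e[G]$ is
an algebra in the category of rational $\cU$-modules. Its finitely generated right modules in that
category are the \emph{quantum Harish-Chandra bimodules} of \cite{BBJ}. Completing at the trivial
central character on both sides gives the principal block $\HC_\e(0,0)$. Tilting $\cU$-modules
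give rise to an additive subcategory $\Hilt_\e(0,0)$. Both are defined in
Section~\ref{ssec:defHC}.

Two other categories enter the statement. The first is the category $\SB$ of extended affine
Soergel bimodules, with generators $B_s,\sR_\pi$ and with the ideal $\sC_0$ of the smallest
two-sided cell (Section~\ref{sec:SB}). The second is the derived category of equivariant coherent
sheaves on the completed Steinberg variety $\St^\wedge$, with its kernels $\CR_s,\CK_\pi$. The
tilting bundle $\CE$ of Bezrukavnikov and Mirkovi\'c gives a functor $\Gamma_\CE$ from it to
complexes of bimodules over the non-commutative Springer resolution $\sA=\End(\CE)^{op}$
(Section~\ref{sec:NCS}).

\begin{Thm}[{\cite[Theorems 1.2--1.6 and \S13]{Vu}}]\label{thm:main}
(a) There is an equivalence of monoidal abelian categories
\[\fE:\HC_\e(0,0)\iso(\sA\otimes_{\BC[\g]}\sA^{op})^\wedge\Mod^G.\]

\noindent
(b) There is a monoidal equivalence $\fI:\SB\iso\Hilt_\e(0,0)$ such that
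$\fE\fI(B_s)\cong\Gamma_\CE(\CR_s)$ and $\fE\fI(\sR_\pi)\cong\Gamma_\CE(\CK_\pi)$. It identifies
$\sC_0$ with the category of projective objects of $\HC_\e(0,0)$.

\noindent
(c) The functors $\fI$, $\fE$ and $\Gamma_\CE$ induce equivalences of monoidal triangulated
categories
\[K^b(\SB)\cong D^b(\HC_\e(0,0))\cong D^b((\sA\otimes_{\BC[\g]}\sA^{op})^\wedge\Mod^G)
\cong D^b\Coh^G(\St^\wedge).\]
\end{Thm}

\subsection{Ideas of proof}
The proof in \cite{Vu} deforms $\e$ over $\BC[[\hbar]]$. It builds a restriction functor from
completions and Poisson bimodules, and computes it with the help of quantum category $O$. It then
classifies the simple bimodules and uses the antispherical module to match the projective objects
with $\sC_0$. A parallel analysis on the Steinberg variety gives (a). We use none of these steps.
We prove (a) first, as a statement about rings.

The first point is that $U^{fin}$ is Azumaya at the central character $-\rho$. This makes
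$\HC_\e(-\rho,-\rho)$ equivalent to $\Coh^G(X)$, where $X$ is a neighborhood of the unipotent cone
in $G$. A short computation with characters shows that wall-crossings of the translation bimodule
from $-\rho$ to $0$ form a projective generator. By Morita theory, $\HC_\e(0,0)$ is then the
category of equivariant bimodules over an algebra $\sA'$ on $X$. Unlike $U^{fin}$, this algebra
carries an action of $G$ itself.

The second point is that an equivariant vector bundle on $X$ is determined by its restriction to
the Steinberg section together with one operator $\theta$, the action of each $g\in G$ on the
fiber at $g$. The eigenvalues of $\theta$ are read off from generic baby Verma modules. We find
that $\sA'$ and $\sA$ both restrict to the endomorphism ring of the same sum of Bott--Samelson
objects. So $\sA'$ is the completion of $\sA$. Parts (b) and (c) follow from this, an
Ext-vanishing lemma and a generation lemma.

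\subsection{Earlier work}
In characteristic $p$, Bezrukavnikov and Riche \cite{BR22} restricted Harish-Chandra bimodules to
a Kostant section, split the resulting Azumaya algebras by translating to $-\rho$, and compared
representations of the regular centralizer with Abe's category \cite{Abe}. The link between that
centralizer and Soergel bimodules goes back to Dodd \cite{Do}. Our restriction functor adapts
these ideas, which \cite{Vu} applies on the geometric side only. We replace the centralizer by
the tautological automorphism $\theta$, whose additive version is familiar from \cite{AB}.

Modular analogues of Theorem~\ref{thm:main} are proved in \cite{BR24,Lo1} by derived
localization, which we do not need. Situ \cite{Si} passes from the Steinberg block to the
principal block for quantum category $O$. Deformed baby Verma modules come from \cite{AJS}.
The arguments for Lemmas~\ref{lem:ext} and \ref{lem:generation} are not new: the first is the one
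in \cite{Vu}, and the second is the usual stratification argument, cf.\
\cite[Proposition 7.5]{BR24}.

From \cite{Vu} we take only definitions. Apart from classical facts, we quote three things, all
of which are also inputs to \cite{Vu}: the structure theory of $U^{fin}$ from the preprint
\cite{LTV}, Abe's Hom formula, and the construction of $\CE$ in \cite{BM,BR12}.

\subsection{Outline}
Section 2 lists the facts about quantum groups that we use. Sections 3 and 4 treat Soergel
bimodules and restriction to the Steinberg section. Section 5 proves the Morita equivalence, and
Section 6 constructs $\fI$. Section 7 compares $\sA'$ with $\sA$ and proves
Theorem~\ref{thm:main}.

\section{Set up}

\subsection{Affine Weyl group}
Fix a maximal torus and a Borel subgroup $T\subset B\subset G$, with Lie algebras $\h\subset\fb$.
Identify $\g\cong\g^*$ and $\h\cong\h^*$ by an invariant form. Let $Q\subset P$ be the root and
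weight lattices, and $W_{aff}=W\ltimes Q\subset W_{ext}=W\ltimes P$. An element $x=t_\nu w$ of
$W_{ext}$ acts on $T$ and $\h$ through $w$, and on weights by
\[x\cdot\lambda=w(\lambda+\rho)-\rho+\ell\nu.\]
Let $\overline C$ be the set of weights in the closed fundamental alcove, and
$\Lambda\subset W_{ext}$ the stabilizer of that alcove. Let $I\subset I_{aff}$ be the sets of
finite and affine simple reflections.

Since $\ell$ is prime to $|P/Q|$, the condition $x\cdot\lambda\in\lambda+Q$ forces
$x\in W_{aff}$. In particular the stabilizer $W_\lambda\subset W_{ext}$ of a weight lies in
$W_{aff}$. We have $W_0=1$ and $W_{-\rho}=W$. For $s\in I_{aff}$ choose
$\lambda_s\in\overline C$ with $W_{\lambda_s}=\{1,s\}$, see \cite[II.6.3]{J}.

\subsection{The scheme $X$}\label{ssec:X}
Let $\sR$ be the completed local ring of $T$ at $1$. It contains the characters $e^\nu$,
$\nu\in P$. Let $\BF$ be its field of fractions, and set
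\[\sS=\sR^W,\qquad \sO=\BC[G]\otimes_{\BC[G]^G}\sS,\qquad X=\Spec\sO.\]
The group $G$ acts on $X$ by conjugation, and $\sO^G=\sS$ is local. Hence $X$ is connected. Let
$\m\subset\sO$ be the ideal of the point $1$.

Choose an equivariant map $\phi:G\to\g$ with $\phi(1)=0$ and $d_1\phi=\mathrm{id}$. It restricts
to a $W$-equivariant map $T\to\h$, by which we identify $\sR$ with the completion of $\BC[\h]$ at
$0$. By Luna's fundamental lemma \cite{Lu}, $\phi$ induces an equivariant isomorphism
\begin{equation}\label{eq:luna}
X\iso\g\times_{\h/W}\Spec\sS.
\end{equation}

Let $\Sigma\subset G$ be a Steinberg section \cite{St}. It maps isomorphically onto $T/W$, and
the conjugation map $G\times\Sigma\to G$ is smooth. The image of the latter is the set $G^{reg}$
of regular elements, whose complement has codimension at least $2$. After conjugating, we may
assume that the unipotent point of $\Sigma$ lies in the open Bruhat cell $G_0$.

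The inclusions of $\Sigma$ and $T$ into $G$ define points
\[\sigma\in X(\sS),\qquad\tau\in X(\BF).\]
Both lie in $G_0\cap G^{reg}$. They have the same image in $T/W$, and $\tau$ is regular
semisimple with centralizer $T$. By Hilbert's Theorem 90 they are conjugate under $G(\BF)$. We
write $M_\sigma$ and $M_\tau$ for the pullbacks of an $\sO$-module $M$.

\subsection{Rational representations}
We use the Cartan-twisted Lusztig form $\cU$ of \cite{LTV}. Let $\fu\subset\cU$ be the Hopf
subalgebra generated by $\tE_i,\tF_i$ and $K^{2\mu}$, $\mu\in P$. Fractional powers of $\e$ are
taken among the $\ell$-th roots of unity. Let $\Rep(G_\e)$ be the category of finite dimensional
rational $\cU$-modules. The following facts are standard, see \cite{APW,An,L1,L2} and
\cite[\S\S5, 7]{LTV}.

\begin{itemize}
\item[(R1)] The Weyl modules have the Weyl characters and span the Grothendieck group of
$\Rep(G_\e)$. This category has enough projectives. They are tilting, and they stay projective
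among all rational modules.
\item[(R2)] Tilting modules are closed under duals and tensor products. If $V$ is tilting and $N$
has an exhaustive good filtration, then $\Ext^{>0}(V,N)=0$.
\item[(R3)] Frobenius pullback is a monoidal equivalence from rational $G$-modules to rational
$\cU$-modules with trivial action of $\fu$. It multiplies weights by $\ell$. For every rational
$\cU$-module $M$, the subspace $M^\fu$ is a submodule.
\end{itemize}

\subsection{The even subalgebra}
Let $U^{ev}$ be the even De Concini--Kac form of \cite{LTV}, and $d=\ell^{\dim G/B}$. We use the
following facts.

\begin{itemize}
\item[(U1)] $U^{ev}$ is a Hopf algebra with generators $\tE_i,\tF_i,K^{2\mu}$ and a PBW basis. It
is a $\cU$-module algebra under the adjoint action. There is an equivariant Hopf map
$\iota:U^{ev}\to\cU$ with image $\fu$, and $\iota(h)\cdot u=\sum h_{(1)}uS(h_{(2)})$ for
$h,u\in U^{ev}$ \cite[\S3]{LTV}.
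\item[(U2)] The elements $\tE_\alpha^\ell,\tF_\alpha^\ell,K^{2\ell\mu}$ generate a central
subalgebra, which is equivariantly isomorphic to $\BC[G_0]$ \cite[Proposition 6.10]{LTV}. The
torus $T$ is cut out by the $\tE_\alpha^\ell,\tF_\alpha^\ell$, and $K^{2\ell\mu}|_T=e^{\pm\mu}$
with a fixed sign that plays no role. This subalgebra is Poisson generated by the group-like and
skew-primitive elements $K^{2\ell\mu},\tE_i^\ell,\tF_i^\ell$ \cite[\S10]{LTV}. So, as in
\cite{DKP}, it is a Hopf subalgebra. It acts on rational modules by the counit, which is
evaluation at $1$.
\item[(U3)] $U^{fin}$ is the locally finite part of $U^{ev}$. It is a finitely generated
projective module over its subalgebra $\BC[G]$, and $U^{ev}=U^{fin}\otimes_{\BC[G]}\BC[G_0]$. It
has an exhaustive good filtration \cite[Proposition 7.32, \S\S9--10]{LTV}.
\item[(U4)] The algebra $\CW=(U^{ev})^{\cU}$ is central. The Harish-Chandra projection identifies
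it with the span of the sums $\sum_{\mu}\e^{(2\mu,\rho)}K^{2\mu}$ over $W$-orbits in $P$. The
center of $U^{ev}$ is $\BC[G_0]\otimes_{\BC[G]^G}\CW$. Above $G_0\cap G^{reg}$, the algebra
$U^{ev}$ is Azumaya of rank $d^2$ over its center \cite[Theorems 9.30, 10.30, 10.40]{LTV}.
\item[(U5)] The fiber of $U^{ev}$ at $1$ is the small quantum group. Each of its simple modules
is the restriction of an object of $\Rep(G_\e)$. The Steinberg module, of highest weight
$(\ell-1)\rho$, restricts to a simple module of dimension $d$ \cite{L1,L2}.
\end{itemize}

Let $k_\mu\in\sR$ be the $\ell$-th root of $K^{2\ell\mu}|_T$ with constant term $1$. For
$\lambda\in P$ define a homomorphism
\[\chi_\lambda:\BC[K^{2\mu}]_{\mu\in P}\to\sR,\qquad K^{2\mu}\mapsto\e^{(2\mu,\lambda)}k_\mu.\]
It identifies $\sR$ with the completion of the source at an $\ell$-torsion point. By our
assumptions on $\ell$, these points are indexed bijectively by $P/\ell P$. On the sums in (U4) we
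see that
\begin{equation}\label{eq:chi}
\chi_{x\cdot\lambda}(z)=x(\chi_\lambda(z))\qquad(z\in\CW,\ x\in W_{ext}).
\end{equation}
Taking $W$-invariants, we get $\CW\otimes_{\BC[G]^G}\sS=\prod_{\lambda\in P/W_{ext}}\CW^\lambda$,
with isomorphisms of $\sS$-algebras $\chi_\lambda:\CW^\lambda\iso\sR^{W_\lambda}$. Thus
$\CW^{-\rho}=\sS$. We always identify $\CW^0$ with $\sR$ by means of $\chi_0$. Put
\[U=U^{fin}\otimes_{\BC[G]}\sO=\prod_{\lambda\in P/W_{ext}}U^\lambda.\]
An Azumaya algebra over a complete local ring with residue field $\BC$ splits. So (U4) gives
\begin{equation}\label{eq:split}
U^\lambda_\sigma\cong\Mat_d(\CW^\lambda).
\end{equation}

\section{Soergel bimodules}\label{sec:SB}

Let $W_{ext}$ act on $\hat\h=\h\oplus\BC\hbar$ so that $\hbar$ is fixed and
$t_\nu(y)=y+\langle\nu,y\rangle\hbar$ for $y\in\h$. Let $\sR_\hbar$ be the completion of
$\Sym(\hat\h)$, so that $\sR_\hbar/\hbar=\sR$. The \emph{graph bimodule} of $x\in W_{ext}$ is free
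of rank one on the left, with $mr=x(r)m$.

Let $\SB_\hbar$ be the Karoubian monoidal category of $\sR_\hbar$-bimodules generated by
$\sR_\hbar\otimes_{\sR_\hbar^s}\sR_\hbar$ for $s\in I_{aff}$ and by the graph bimodules of
$\pi\in\Lambda$. The category $\SB$ is obtained by reducing its Hom spaces modulo $\hbar$. It is
Karoubian, because idempotents lift. The smallest two-sided cell is that of the longest element
$w_0\in W$ \cite{Shi}. So $\sC_0$ is the Karoubian two-sided tensor ideal generated by
$B_{w_0}=\sR_\hbar\otimes_{\sR_\hbar^W}\sR_\hbar$.

We will work with another model of $\SB$.

\begin{defi}
Let $\CC$ be the category of pairs $(M,\theta)$, where $M$ is a finitely generated
$\sR\otimes_\sS\sR$-module and $\theta$ is an automorphism of $M$. Its monoidal product is
$(M\otimes_\sR N,\theta\otimes\theta)$.
\end{defi}

For $x=t_\nu w$, let $\sR_x\in\CC$ be the graph bimodule of $x$ over $\sR$, with
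$\theta(m)=e^{-\nu}m$. Then $\sR_x\otimes_\sR\sR_y\cong\sR_{xy}$. Put
$\BF_x=\sR_x\otimes_\sR\BF$. This is a line on which $\theta$ and the left copy of $\sR$ act by
scalars, and these scalars determine $x$.

For $s=t_{n\alpha}s_\alpha\in I_{aff}$, let $B_s\subset\sR_1\oplus\sR_s$ be the sub-bimodule
generated by $(1,1)$. It is isomorphic to $\sR\otimes_{\sR^s}\sR$ and consists of the pairs that
are congruent modulo $e^\alpha-1$. Hence it is stable under $\theta$. For a word
$\us=(s_1,\dots,s_k)$ put $B_\us=B_{s_1}\otimes_\sR\dots\otimes_\sR B_{s_k}$.

\begin{Prop}\label{prop:SB}
Reduction modulo $\hbar$ identifies $\SB$ with the full Karoubian monoidal subcategory of $\CC$
generated by the $B_s$ and the $\sR_\pi$.
\end{Prop}
\begin{proof}
{\it Step 1:} Let $V$ be $\hat\h$ or $\h$, and let $M$ be a product of the generating bimodules,
formed over $\Sym(V)$. Once the roots are inverted, $M$ becomes a sum of graph bimodules labelled
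by $W_{ext}$: the generator for $s$ has labels $1$ and $s$, and labels multiply. Abe's Hom formula
\cite[Theorem 4.6]{Abe} says that the label-preserving maps between two such products form a
graded free $\Sym(V)$-module, whose graded rank is computed in the Hecke algebra. This rank is
therefore the same for both $V$. (Factors from $\Lambda$ can be moved to the left, and there are
no maps between different cosets of $W_{aff}$.)

For $V=\hat\h$ the action is faithful, so every bimodule map preserves labels. No root vanishes
modulo $\hbar$, so reduction preserves labels as well. The resulting map
$\Hom(M,N)/\hbar\to\Hom(M/\hbar,N/\hbar)$ to the label-preserving maps is injective, since $N$ has
no $\hbar$-torsion. By comparison of graded dimensions it is bijective. It stays bijective after
completion, which is a flat base change.

{\it Step 2:} For a product $M$ of the objects $B_s,\sR_\pi$ of $\CC$, the part of
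$M\otimes_\sR\BF$ with label $x$ is the $\BF_x$-isotypic part. So a bimodule map preserves labels
if and only if it commutes with $\theta$.
\end{proof}

From now on we regard $\SB$ as a subcategory of $\CC$. Note that
$B_{w_0}=(\sR\otimes_\sS\sR,\mathrm{id})$, since its labels lie in $W$.

\begin{Lem}\label{lem:recognition}
Suppose that $M\in\CC$ is cyclic as a bimodule and free as a right $\sR$-module. If
$M\otimes_\sR\BF\cong\BF_x$, then $M\cong\sR_x$. If $M\otimes_\sR\BF\cong\BF_1\oplus\BF_s$ with
$s\in I_{aff}$, then $M\cong B_s$.
\end{Lem}
\begin{proof}
The module $M$ embeds in $M\otimes_\sR\BF$. A generator has a nonzero component in each line.
Rescale the lines so that these components become $1$.
\end{proof}

\section{Restriction functor}

Let $\CF\in\Coh^G(X)$. A point $g$ of $X$ centralizes itself, so it acts on the pullback $\CF_g$.
Call this automorphism $\theta$. It is functorial and compatible with tensor products. On
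$\CF_\tau$ it acts by $e^\nu$ on the $T$-weight space of weight $\nu$. Since $\sigma$ and $\tau$
are conjugate, there is a functorial isomorphism
\begin{equation}\label{eq:sigmatau}
\CF_\sigma\otimes_\sS\BF\cong\CF_\tau
\end{equation}
that commutes with $\theta$. The next lemma is a group version of a classical result of Kostant.

\begin{Lem}\label{lem:kostant}
Let $\CF,\CG\in\Coh^G(X)$ be projective over $\sO$. Then restriction is a bijection from
$\Hom^G_\sO(\CF,\CG)$ to the set of $\sS$-linear maps $\CF_\sigma\to\CG_\sigma$ that commute with
$\theta$.
\end{Lem}
\begin{proof}
As $G$ is reductive, $\Hom_\sO(\CF,\CG)$ is an equivariant direct summand of $V\otimes\sO$ for a
finite dimensional $G$-module $V$. So we must show that
$(V\otimes\sO)^G\iso(V\otimes\sS)^\theta$. By flat base change, it suffices to prove that a map
$v:\Sigma\to V$ with $y\,v(y)=v(y)$ for all $y\in\Sigma$ extends uniquely to an equivariant map
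$G\to V$.

For $y$ in a dense subset of $\Sigma$, the centralizer of $y$ is a maximal torus in which the
powers of $y$ are dense. For such $y$ the whole centralizer fixes $v(y)$. The scheme
\[(G\times\Sigma)\times_G(G\times\Sigma)=\{(g,g',y):gyg^{-1}=g'yg'^{-1}\}\]
is smooth over $\Sigma$. So it is reduced, and its points above such $y$ are dense. Hence
$gv(y)=g'v(y)$ on all of it, and $(g,y)\mapsto gv(y)$ descends to $G^{reg}$. It extends uniquely
to $G$, since the complement has codimension at least $2$.
\end{proof}

\begin{defi}
A \emph{framed algebra} is a $G$-equivariant $\sO\otimes_\sS\sR$-algebra $A$ with a $G$-invariant
idempotent $f$, such that $A$ is finitely generated and projective over $\sO$, $A_\sigma$ is a
matrix algebra over $\sR$, and $f$ has rank one in $A_\sigma$.
\end{defi}

Let $A\bimod^G$ be the monoidal category of finitely generated equivariant
$A\otimes_\sO A^{op}$-modules. The \emph{restriction functor} is
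\[A\bimod^G\to\CC,\qquad M\mapsto M_\dag=(fM_\sigma f,\theta).\]

\begin{Prop}\label{prop:framed}
(a) The restriction functor is monoidal. It is fully faithful on bimodules that are projective
over $\sO$.

\noindent
(b) Two framed algebras $(A,f)$ and $(A',f')$ are isomorphic if there is an $\sR$-linear
isomorphism $fA_\sigma\cong f'A'_\sigma$ that commutes with $\theta$ and intertwines the right
multiplications by $f$ and $f'$.
\end{Prop}
\begin{proof}
(a) Since $f$ has rank one, $N\mapsto fNf$ is a monoidal equivalence from $A_\sigma$-bimodules to
$\sR$-bimodules. This gives the first claim. If $\varphi:M_\sigma\to N_\sigma$ is a bimodule map,
then so is $\theta\varphi\theta^{-1}$, and the two are equal if they agree on $fM_\sigma f$. Thus
$\Hom_\CC(M_\dag,N_\dag)$ is the set of bimodule maps $M_\sigma\to N_\sigma$ commuting with
$\theta$.

Let $M,N$ be projective over $\sO$. By Lemma~\ref{lem:kostant}, such a map has a unique lift
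$M\to N$ in $\Coh^G(X)$. The lift is a bimodule map, because this is an equality of two morphisms
$A\otimes_\sO M\otimes_\sO A\to N$, which the same lemma lets us check at $\sigma$.

(b) We have $A_\sigma=\End_\sR(fA_\sigma)^{op}$, with $\theta$ acting by conjugation. So we get
an isomorphism of $\sR$-algebras $A_\sigma\cong A'_\sigma$ that commutes with $\theta$ and sends
$f$ to $f'$. Lift it by Lemma~\ref{lem:kostant}. The lift respects the products, the action of
$\sR$ and the idempotents, since all of this can be checked at $\sigma$.
\end{proof}

\section{Quantum Harish-Chandra bimodules}

\subsection{Definitions}\label{ssec:defHC}
We recall the categories of \cite[\S7]{Vu}. An equivariant right $U^{ev}$-module is an
equivariant bimodule, with left action
\begin{equation}\label{eq:left}
hm=\sum(\iota(h_{(1)})\cdot m)\,h_{(2)}.
\end{equation}
Then $\iota(h)\cdot m=\sum h_{(1)}mS(h_{(2)})$. So a vector is $\fu$-invariant exactly when it
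commutes with $U^{ev}$. For $V\in\Rep(G_\e)$, the left action on $V\otimes U^{ev}$ is
$h(v\otimes u)=\sum\iota(h_{(1)})v\otimes h_{(2)}u$. The elements $h\in U^{fin}$ preserve the
rational part $V\otimes U^{fin}$. For such $h$, formula \eqref{eq:left} therefore makes sense on
every rational equivariant right $U^{fin}$-module. By (U2), the left and right actions of
$\BC[G]$ agree.

Let $\HC$ be the category of finitely generated right $U$-modules in rational $\cU$-modules. By
the above, its objects are $U$-bimodules on which $\sO$ acts centrally. It is abelian, and
monoidal under $\star=\otimes_U$. It is the direct sum of the blocks $\HC_\e(\mu,\lambda)$, on
which $U$ acts through $U^\mu$ on the left and through $U^\lambda$ on the right.

\begin{defi}
A \emph{diagonal bimodule} is a direct summand of $V\otimes U$ with $V\in\Rep(G_\e)$. It is
\emph{HC-tilting} if $V$ can be chosen tilting. The HC-tilting objects of $\HC_\e(0,0)$ form the
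category $\Hilt_\e(0,0)$.
\end{defi}

The functor $V\mapsto V\otimes U$ is monoidal. So diagonal bimodules are closed under $\star$ and
have diagonal left and right duals, and the same holds for HC-tilting ones. In particular a
diagonal bimodule $D$ is projective over $U$ on either side, and hence over $\sO$. We write
$D^\vee=\Hom_U(D,U)$ for its dual as a left module.

\begin{Lem}\label{lem:ext}
The category $\HC$ has enough projectives, and they are HC-tilting. The functor
$K^b(\Hilt_\e(0,0))\to D^b(\HC_\e(0,0))$ is fully faithful.
\end{Lem}
\begin{proof}
We have $\Hom_\HC(V\otimes U,M)=\Hom_{\cU}(V,M)$. With (R1), this gives the first claim and the
same identity for $\Ext$. For tilting $V,V'$ and $i>0$, flatness of $\sS$ gives
\[\Ext^i_\HC(V\otimes U,V'\otimes U)=\Ext^i(V'^*\otimes V,U^{fin})\otimes_{\BC[G]^G}\sS.\]
This vanishes by (R2) and (U3).
\end{proof}

\subsection{The Steinberg block}

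\begin{Lem}\label{lem:support}
Let $M\neq0$ be a finitely generated right $\sO$-module in rational $\cU$-modules. Then the
support of $M$ contains the point $1$.
\end{Lem}
\begin{proof}
For $a\in\cU$, $z\in\sO$ and $m\in M$ we have
$m(a\cdot z)=\sum a_{(2)}\cdot((S^{-1}(a_{(1)})\cdot m)z)$. So the annihilator $J$ of $M$ is a
proper $G$-stable ideal. If $J+\m=\sO$, then $J^G+\m^G=\sS$, which is impossible in a local ring.
Hence $J\subset\m$.
\end{proof}

\begin{Prop}\label{prop:steinberg}
The functor $\CF\mapsto\CF\otimes_\sO U^{-\rho}$ is a monoidal equivalence
$\Coh^G(X)\iso\HC_\e(-\rho,-\rho)$, with inverse $M\mapsto M^\fu$.
\end{Prop}
\begin{proof}
Since $\fu$ acts trivially on $\CF$, the action \eqref{eq:left} on $\CF\otimes_\sO U^{-\rho}$ is
left multiplication on the second factor. So the functor lands in $\HC_\e(-\rho,-\rho)$ and is
monoidal. By (R3), it is left adjoint to $M\mapsto M^\fu$. By Lemma~\ref{lem:support}, it is
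enough to check that the unit and counit become isomorphisms after localizing at $\m$.

By \eqref{eq:split}, $U^{-\rho}$ is projective of rank $d^2$ over $\sO$. Its fiber at $1$ acts
irreducibly on the Steinberg module, so this fiber is $\Mat_d(\BC)$. Hence the localization
$U^{-\rho}_\m$ is Azumaya over $\sO_\m$. As $1\in G_0$, the localization $M_\m$ is a
$U^{ev}$-bimodule, and $(M^\fu)_\m=(M_\m)^\fu$ is the centralizer of $U^{-\rho}_\m$ in $M_\m$. For
an Azumaya algebra, tensoring with the algebra and taking the centralizer are mutually inverse
equivalences between modules over the center and bimodules central over it.
\end{proof}

\subsection{Translation bimodules}
For $\lambda,\mu\in\overline C$, let $V$ be the indecomposable tilting module with extremal
weight $\mu-\lambda$. Let $P^{\mu,\lambda}$ be the component of $V\otimes U$ in
$\HC_\e(\mu,\lambda)$. Then $(P^{\mu,\lambda})^\vee\cong P^{\lambda,\mu}$. Define objects of
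$\Hilt_\e(0,0)$ by
\[\Theta_s=P^{0,\lambda_s}\star P^{\lambda_s,0},\qquad
\Theta_\us=\Theta_{s_1}\star\dots\star\Theta_{s_k},\qquad
\Theta_\pi=P^{\pi^{-1}\cdot0,\,0}\quad(\pi\in\Lambda).\]

We will apply these bimodules to two kinds of left $U$-modules $N$. To each such $N$ we attach a
class $[N]\in\BZ[P]$.

The first kind are the objects of $\Rep(G_\e)$, on which $U$ acts through its fiber at $1$. For
them we put $[N]=\ch N\cdot\prod_{\alpha>0}(1-e^{-\alpha})$.

The second kind are \emph{weight modules}. These are the finite dimensional $P$-graded
$U_\tau$-modules on which each $K^{2\mu}$ acts in degree $\lambda$ through $\chi_\lambda$. An
example is the baby Verma module $Z(\lambda)$, induced from a vector of degree $\lambda$ killed by
the $\tE_i$. It has dimension $d$ over $\BF$ and central character $\chi_\lambda$. By (U4),
$U_\tau$ is Azumaya of rank $d^2$ over $\prod_\lambda\CW^\lambda\otimes_\sS\BF$, which is a
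product of copies of $\BF$. So $U_\tau$ is semisimple and the $Z(\lambda)$ are simple. It follows
that every weight module is a direct sum $N=\bigoplus_iZ(\lambda_i)$. We put
$[N]=\sum_ie^{\lambda_i}=\ch N/\ch Z(0)$.

For $N$ of either kind, $(V\otimes U)\star N=V\otimes N$ is of the same kind, and so are its
components for the action of $\CW$.

\begin{Lem}\label{lem:translation}
Let $\lambda,\mu\in\overline C$, and let $N$ be of either kind. If
$[N]=\sum_xa_xe^{x\cdot\lambda}$ with $x\in W_{ext}$, then
\[[P^{\mu,\lambda}\star N]=\sum_xa_x\sum_{\mu'\in W_\lambda\cdot\mu}e^{x\cdot\mu'}.\]
\end{Lem}
\begin{proof}
We have $[V\otimes N]=\ch V\cdot[N]$. Passing to the summand on which $U$ acts through $U^\mu$
keeps exactly the terms with exponent in $W_{ext}\cdot\mu$. This is clear for weight modules. For
$\Rep(G_\e)$ it suffices to check it on Weyl modules, where it follows from Weyl's formula.

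Since $\ch V$ is $W$-invariant, it remains to find the weights $\nu$ of $V$ with
$\lambda+\nu\in W_{ext}\cdot\mu$. As $\lambda+\nu\in\mu+Q$, this means
$\lambda+\nu\in W_{aff}\cdot\mu$. By the standard lemma on alcoves \cite[II.7.7--7.8]{J}, that
forces $\lambda+\nu\in W_\lambda\cdot\mu$. Conversely, for $y\in W_\lambda$ the weight
$y\cdot\mu-\lambda$ is $W$-conjugate to $\mu-\lambda$, so it occurs exactly once in $V$.
\end{proof}

\subsection{Morita equivalence}
For a finite set $\CJ$ of words in $I_{aff}$ containing the empty word, put
\[\CP=\bigoplus_{\us\in\CJ}\Theta_\us\star P^{0,-\rho}\in\HC_\e(0,-\rho).\]

\begin{Lem}\label{lem:generator}
If $\CJ$ is large enough, then the evaluation map $\CP\star\CP^\vee\to U^0$ is surjective.
\end{Lem}
\begin{proof}
{\it Step 1:} Let $L$ be one of the finitely many simple $U^0/\m U^0$-modules. By (U5) we may
regard it as an object of $\Rep(G_\e)$. Write $[L]=\sum_xa_xe^{x\cdot0}$ and
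$a=\sum_xa_xx\in\BZ[W_{ext}]$, so that $a\neq0$. Define a linear map
$\psi:\BZ[W_{ext}]\to\BZ[P]$ by $\psi(x)=e^{x\cdot(-\rho)}$. By Lemma~\ref{lem:translation},
\[[(\Theta_\us\star P^{0,-\rho})^\vee\star L]
=[P^{-\rho,0}\star\Theta_{s_k}\star\dots\star\Theta_{s_1}\star L]
=\psi\big(a(1+s_1)\cdots(1+s_k)\big).\]
The products $(1+s_1)\cdots(1+s_k)$ span $\BZ[W_{aff}]$. If the right side vanished for all words,
we would have $\psi(at_\nu)=0$ for all $\nu\in Q$. But for $\nu$ outside finitely many proper
affine subspaces, the weights $x\cdot(\ell\nu-\rho)$ with $a_x\ne0$ are pairwise distinct, and
then $\psi(at_\nu)\neq0$. So for large $\CJ$ we have $\Hom_U(\CP,L)=\CP^\vee\star L\neq0$ for
every $L$.

{\it Step 2:} The image of the evaluation map is the trace ideal $J$ of the projective module
$\CP$, so $J\CP=\CP$. Suppose $J\ne U^0$. By Lemma~\ref{lem:support}, the algebra $U^0/J$ has a
nonzero fiber at $1$. So $JL=0$ for some $L$ as above. Then $\Hom_U(\CP,L)=0$, contrary to Step 1.
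\end{proof}

Fix such a $\CJ$. The ring $\CA=\CP^\vee\star\CP=\End_{U^0}(\CP)^{op}$ is an algebra object of
$\HC_\e(-\rho,-\rho)$. Let $\sA'=\CA^\fu$ be the corresponding algebra in $\Coh^G(X)$. The action
of $\CW^0=\sR$ on $\CP$ makes it an $\sO\otimes_\sS\sR$-algebra. Let $f\in\sA'$ be the projection
onto the summand $P^{0,-\rho}$ given by the empty word.

\begin{Prop}\label{prop:morita}
The functor
\[\fE:\HC_\e(0,0)\to\sA'\bimod^G,\qquad M\mapsto(\CP^\vee\star M\star\CP)^\fu,\]
is a monoidal equivalence. If $M$ is diagonal, then $\fE(M)$ is projective over $\sO$.
\end{Prop}
\begin{proof}
By Lemma~\ref{lem:generator}, $\CP$ is a projective generator of the category of left
$U^0$-modules. So evaluation induces $\CP\otimes_\CA\CP^\vee\iso U^0$. Hence
\[M\mapsto\CP^\vee\star M\star\CP\qquad\text{and}\qquad
N\mapsto\CP\otimes_\CA N\otimes_\CA\CP^\vee\]
are inverse monoidal equivalences between $\HC_\e(0,0)$ and the category of $\CA$-bimodule
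objects in $\HC_\e(-\rho,-\rho)$. Everything here takes place in $\HC$, since a tensor product
over $\CA$ is the cokernel of a morphism between $\star$-products. Now apply
Proposition~\ref{prop:steinberg}.

If $M$ is diagonal, then so is $\CP^\vee\star M\star\CP=\fE(M)\otimes_\sO U^{-\rho}$. As
$U^{-\rho}$ is locally free of positive rank, $\fE(M)$ is projective over $\sO$.
\end{proof}

\section{Embedding $\SB\to\Hilt_\e(0,0)$}

We compute the restriction functor on translation bimodules. We first find the underlying
bimodules, and then the operator $\theta$.

Using \eqref{eq:split}, choose a rank one idempotent $f_\lambda$ in each factor $U^\lambda_\sigma$.
For $M\in\HC_\e(\mu,\lambda)$, consider the $(\CW^\mu,\CW^\lambda)$-bimodule
$M^\flat=f_\mu M_\sigma f_\lambda$. The functor $M\mapsto M^\flat$ respects tensor products, and
hence duals. If $M$ is diagonal, then $M^\flat$ is free on either side, and
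$\operatorname{rk}_\sO M=d^2\operatorname{rk}_\sS M^\flat$. For $M\in\HC_\e(-\rho,-\rho)$,
Proposition~\ref{prop:steinberg} gives a monoidal isomorphism
\begin{equation}\label{eq:flat}
M^\flat\cong(M^\fu)_\sigma.
\end{equation}

\begin{Lem}\label{lem:rank}
For $\mu\in\overline C$, both $(P^{\mu,0})^\flat$ and $(P^{0,\mu})^\flat$ are free of rank one
over $\CW^0=\sR$, acting on the right and on the left respectively.
\end{Lem}
\begin{proof}
The left module $U^0_\tau$ is a sum of modules $Z(x\cdot0)$, and
$P^{\mu,0}\star Z(x\cdot0)\cong Z(x\cdot\mu)$ by Lemma~\ref{lem:translation}. So
$P^{\mu,0}_\tau=P^{\mu,0}\star U^0_\tau$ has the same dimension as $U^0_\tau$. Since $X$ is
connected, $P^{\mu,0}$ and $U^0$ have the same rank over $\sO$. Thus $(P^{\mu,0})^\flat$ has the
same rank as $(U^0)^\flat=\sR$. The other claim follows by duality.
\end{proof}

By \eqref{eq:flat}, $\sA'_\sigma=\End_\sR(\CP^\flat)^{op}$ is a matrix algebra over $\sR$. By
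Lemma~\ref{lem:rank}, $f$ has rank one. Also $\sA'=\fE(U^0)$ is projective over $\sO$. So
$(\sA',f)$ is a framed algebra. Define
\[\BV:\HC_\e(0,0)\to\CC,\qquad\BV(M)=\fE(M)_\dag.\]
By Propositions~\ref{prop:framed} and \ref{prop:morita}, $\BV$ is monoidal and is fully faithful
on diagonal bimodules. We have
\begin{equation}\label{eq:corner}
f\fE(M)f=(P^{-\rho,0}\star M\star P^{0,-\rho})^\fu.
\end{equation}
So \eqref{eq:flat} and Lemma~\ref{lem:rank} show that $\BV(M)\cong M^\flat$ as an $\sR$-bimodule.

\begin{Lem}\label{lem:labels}
Let $M\in\HC_\e(0,0)$ be diagonal, and write $M\star Z(0)\cong\bigoplus_iZ(x_i\cdot0)$. Then
$\BV(M)\otimes_\sR\BF\cong\bigoplus_i\BF_{x_i^{-1}}$.
\end{Lem}
\begin{proof}
Put $\CF=f\fE(M)f$. By \eqref{eq:corner} and Proposition~\ref{prop:steinberg}, there is a graded
isomorphism
\[P^{-\rho,0}\star M\star P^{0,-\rho}\star Z(-\rho)\cong\CF_\tau\otimes_\BF Z(-\rho).\]
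It respects the two actions of $\sR$ that come from $M$. On each side, take the part on which the
right copy of $\sR$ acts through the inclusion $\sR\subset\BF$. By \eqref{eq:sigmatau}, that part
of $\CF_\tau$ is $\BV(M)\otimes_\sR\BF$. On the left we have
$P^{0,-\rho}\star Z(-\rho)\cong\bigoplus_{w\in W}Z(w\cdot0)$, and $r\in\sR$ acts on $Z(w\cdot0)$
by $w(r)$, see \eqref{eq:chi}. So only $w=1$ contributes, and
\[(\BV(M)\otimes_\sR\BF)\otimes_\BF Z(-\rho)\cong\bigoplus_iP^{-\rho,0}\star Z(x_i\cdot0).\]

Let $x_i=t_\nu w$. The corresponding summand is $Z(\ell\nu-\rho)$, which is $Z(-\rho)$ with the
grading shifted by $\ell\nu$. It therefore contributes a line of $T$-weight $\nu$. On this line
$\theta(m)=me^\nu$, and $rm=m\,w(r)$ by \eqref{eq:chi}. These are the formulas that define
$\BF_y$ for $y=t_{-w^{-1}\nu}w^{-1}=x_i^{-1}$.
\end{proof}

\begin{Prop}\label{prop:embedding}
We have $\BV(\Theta_s)\cong B_s$ and $\BV(\Theta_\pi)\cong\sR_\pi$. Hence there is a full monoidal
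embedding $\fI:\SB\to\Hilt_\e(0,0)$ such that $\BV\fI$ is isomorphic to the inclusion
$\SB\subset\CC$.
\end{Prop}
\begin{proof}
The bimodules $\Theta_\pi^\flat$ and
$\Theta_s^\flat=(P^{0,\lambda_s})^\flat\otimes_{\CW^{\lambda_s}}(P^{\lambda_s,0})^\flat$ are free
on the right, and they are cyclic by Lemma~\ref{lem:rank}. Lemma~\ref{lem:translation} gives
\[\Theta_\pi\star Z(0)\cong Z(\pi^{-1}\cdot0),\qquad
\Theta_s\star Z(0)\cong Z(0)\oplus Z(s\cdot0).\]
The first claim now follows from Lemmas~\ref{lem:labels} and \ref{lem:recognition}. The category
$\Hilt_\e(0,0)$ is Karoubian and monoidal, and $\BV$ is fully faithful on it. Its image contains
$\SB$ by Proposition~\ref{prop:SB}. Take for $\fI$ the inverse of $\BV$ on $\SB$.
\end{proof}

\section{Non-commutative Springer resolution}\label{sec:NCS}

\subsection{Kernels and the tilting bundle}
Let $\tg=G\times^B\fb$, with its maps to $\g$ and $\h$, and let $\St=\tg\times_\g\tg$. The
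category $D^b\Coh^G(\St)$ is monoidal under convolution $*$, and it acts on $D^b\Coh^G(\tg)$. The
line bundle $\CO(\lambda)$ has weight $-\lambda$ at the base point. (The opposite convention
turns into this one if we pass to the opposite Borel subgroup and relabel by $-w_0$.)

The extended affine braid group $B_{ext}$ is generated by $\Lambda$ and the lifts $\bar s$ of
$s\in I_{aff}$. It is also generated by the $\bar s$ with $s\in I$ and the Bernstein lifts
$b_\lambda$ of the $t_\lambda$. We quote the following results.

\begin{itemize}
\item[(N1)] There are invertible objects $\CK_b\in D^b\Coh^G(\St)$, $b\in B_{ext}$, with
$\CK_b*\CK_{b'}\cong\CK_{bb'}$. Here $\CK_{b_\lambda}=\CO_\Delta(\lambda)$ is a line bundle on the
diagonal. For $s\in I$, $\CK_{\bar s}$ is the structure sheaf of the closure of the graph of $s$
on the regular part of $\tg$ \cite{BR12}.
\item[(N2)] For $s\in I$ let $\CR_s=\CO_{\tg\times_{\tg_s}\tg}$, where $\tg_s$ is the
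Grothendieck resolution of the minimal parabolic subgroup of type $s$. For $s\in I_{aff}\setminus I$
write $\bar s=b\bar s'b^{-1}$ with $s'\in I$, and let $\CR_s=\CK_b*\CR_{s'}*\CK_{b^{-1}}$. There
are distinguished triangles $\CO_\Delta\to\CR_s\to\CK_{\bar s}$ and
$\CK_{\bar s^{-1}}\to\CR_s\to\CO_\Delta$ \cite[\S2.3]{BM}.
\item[(N3)] Put $\CR_\us=\CR_{s_1}*\dots*\CR_{s_k}$. For a suitable finite set $\CJ$ of words
containing the empty word, $\CE=\bigoplus_{\us\in\CJ}\CR_\us*\CO_{\tg}$ is a vector bundle and a
tilting generator. The algebra $\sA=\End(\CE)^{op}$ is projective over $\BC[\g]$
\cite[\S2.5, Lemma 1.5.3]{BM}.
\item[(N4)] Under $D^b\Coh(\tg)\cong D^b(\sA\Mod)$, the functors $\CR_s*-$ and $\CK_\pi*-$
($\pi\in\Lambda$) are $t$-exact, and $\CR_s*-$ is self-adjoint \cite[Remark 1.5.2, \S2.3]{BM}.
\end{itemize}

The functors in (N4) have exact right adjoints, so they preserve projective $\sA$-modules. In
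particular, enlarging $\CJ$ changes $\sA$ only by an equivariant Morita equivalence. We may
therefore use the same $\CJ$ here as in Lemma~\ref{lem:generator}.

Let $(-)^\wedge$ denote base change from $\BC[\h/W]$ to $\sS$. We keep the names of the sheaves
after this base change. By \eqref{eq:luna}, $\sA^\wedge$ is an algebra over $\sO\otimes_\sS\sR$,
and
\[(\sA\otimes_{\BC[\g]}\sA^{op})^\wedge\Mod^G=\sA^\wedge\bimod^G.\]

The following consequence of (N3) is well known, cf.\ \cite[\S\S1.3--1.5]{BM}. The fiber product
$\St$ is Tor-independent and $\sA$ is flat over $\BC[\g]$. By the K\"unneth formula,
$\CE\boxtimes\CE^\vee$ is a tilting generator on $\St^\wedge$. It gives an equivalence
\begin{equation}\label{eq:gamma}
\Gamma_\CE:D^b\Coh^G(\St^\wedge)\iso D^b(\sA^\wedge\bimod^G),\qquad
\CK\mapsto\RHom(\CE,\CK*\CE).
\end{equation}
This equivalence is monoidal. Indeed, the natural map
$\Gamma_\CE(\CK)\otimes^L_{\sA^\wedge}\RHom(\CE,\CG)\to\RHom(\CE,\CK*\CG)$ is an isomorphism for
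$\CG=\CE$, and hence for all $\CG$. By (N3) and (N4), $\Gamma_\CE(\CR_s)$ and
$\Gamma_\CE(\CK_\pi)$ lie in degree $0$ and are projective over $\sO$.

\subsection{Restriction of kernels}
Over the regular part of $\g$, the map $\tg\to\g\times_{\h/W}\h$ is an isomorphism. So the fibers
of $\tg^\wedge$ and $\St^\wedge$ over $\sigma$ are $\Spec\sR$ and $\Spec(\sR\otimes_\sS\sR)$. Let
$f\in\sA$ be the projection onto the summand $\CO_{\tg}$ given by the empty word. Then
$\sA^\wedge_\sigma=\End_\sR(\CE_\sigma)^{op}$, so $(\sA^\wedge,f)$ is a framed algebra.

Consider kernels whose restriction to the regular part is a sheaf that is flat over both factors.
There, convolution of such kernels is the ordinary tensor product. So
$\CK\mapsto(\CK_\sigma,\theta)\in\CC$ is monoidal on them.

\begin{Lem}\label{lem:kernels}
If $b\in B_{ext}$ has image $x\in W_{ext}$, then $(\CK_b)_\sigma\cong\sR_x$. For $s\in I_{aff}$
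we have $(\CR_s)_\sigma\cong B_s$.
\end{Lem}
\begin{proof}
Over the regular part, the generators in (N1) are line bundles on graphs, and so are their
inverses. It suffices to prove the first claim for these generators. For $s\in I$, the bimodule
$(\CK_{\bar s})_\sigma$ is the graph bimodule of $s$. It is generated by an invariant section, so
$\theta=1$. On $\CO_\Delta(\lambda)_\sigma$, the operator $\theta$ is an element of $\sR$. We
compute it at the point $(\fb,\phi(\tau))$ of $\tg$, where it equals $e^{-\lambda}$.

By the first triangle in (N2), $(\CR_s)_\sigma$ is an extension of $\sR_s$ by $\sR_1$. So it is
free on the right and becomes $\BF_1\oplus\BF_s$ over $\BF$. For $s\in I$ it is a quotient of
$\sR\otimes_\sS\sR$, hence cyclic. For other $s$ it is a twist of a cyclic bimodule by graph
bimodules, hence cyclic too. Now apply Lemma~\ref{lem:recognition}.
\end{proof}

\subsection{Generation}

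\begin{Lem}\label{lem:generation}
Let $\CD\subset D^b\Coh^G(\St^\wedge)$ be a thick monoidal subcategory that contains all $\CR_s$
and all $\CK_\pi$. Then $\CD$ is the whole category.
\end{Lem}
\begin{proof}
By (N1) and (N2), $\CD$ contains every $\CK_b$. In particular it contains every
$\CO_\Delta(\lambda)$. For $w\in W$ let $H_w=B\cap wBw^{-1}$, with Lie algebra $\fb_w$. The
preimage in $\St$ of the orbit $G/H_w\subset G/B\times G/B$ is $\St_w=G\times^{H_w}\fb_w$.

{\it Step 1:} The line bundles $\CO(\lambda)$ generate $D^b\Coh^G(\St_w^\wedge)$ as a thick
subcategory. Indeed, $\Coh^G(\St^\wedge_w)$ is the category of $H_w$-equivariant modules over
$\BC[\fb_w]^\wedge$, which is a polynomial ring over $\sR$. This ring and the group $H_w$ have
finite cohomological dimension, and hence so does the category. Every object has a resolution by
modules $V\otimes\BC[\fb_w]^\wedge$ with $V$ a finite dimensional $H_w$-module. In the derived
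category, it is a direct summand of a long enough stupid truncation of this resolution. Finally,
each $V$ is filtered by characters.

{\it Step 2:} Let $\us$ be a reduced word for $w$. Then $\CR_\us$ is the direct image of the
structure sheaf of the derived fiber product
$\tg\times_{\tg_{s_1}}\dots\times_{\tg_{s_k}}\tg$. The underlying scheme parametrizes a gallery of
Borel subalgebras of type $\us$ together with an element of their intersection. So $\CR_\us$ is
supported on $\bigcup_{y\le w}\St_y$. Over $G/H_w$ the gallery is determined by its two ends, and
its intersection equals the intersection of the ends. There the scheme is $\St_w$. This has the
expected dimension $\dim\g$, so the derived structure is trivial there. Thus, away from
$\bigcup_{y<w}\St_y$, the object $\CO_\Delta(\lambda)*\CR_\us\in\CD$ is the line bundle
$\CO(\lambda)$ on $\St_w$.

{\it Step 3:} List $W$ as $w_1,w_2,\dots$ compatibly with the Bruhat order, and let
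$Y_i=\bigcup_{j\le i}\St^\wedge_{w_j}$. Assume that $\CD$ contains all complexes supported on
$Y_{i-1}$. Restriction to the complement of $Y_{i-1}$ is the Verdier quotient by these complexes
\cite[Theorem 3.2]{Mi}. On that complement, the complexes supported on $\St^\wedge_{w_i}$ are
generated by sheaves on $\St^\wedge_{w_i}$. By Steps 1 and 2, they lie in the image of $\CD$. So
$\CD$ contains all complexes supported on $Y_i$, and we conclude by induction.
\end{proof}

\subsection{Main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Step 1: Part (a).} By \eqref{eq:corner}, Proposition~\ref{prop:embedding} and
Lemma~\ref{lem:kernels}, there are isomorphisms of left $\sR$-modules commuting with $\theta$:
\[f\sA'_\sigma=\bigoplus_{\us\in\CJ}\BV(\Theta_\us)\cong\bigoplus_{\us\in\CJ}B_\us
\cong\bigoplus_{\us\in\CJ}(\CR_\us)_\sigma=\CE_\sigma=f\sA^\wedge_\sigma.\]
At both ends, right multiplication by $f$ is the projection onto the summand of the empty word.
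By Proposition~\ref{prop:framed}(b), $\sA'\cong\sA^\wedge$ as framed algebras. Now
Proposition~\ref{prop:morita} is part (a).

{\it Step 2: The generators.} Since $f\Gamma_\CE(\CK)f=R\Gamma(\St^\wedge,\CK)$,
Lemma~\ref{lem:kernels} gives
\[\Gamma_\CE(\CR_s)_\dag\cong B_s\cong\fE\fI(B_s)_\dag,\qquad
\Gamma_\CE(\CK_\pi)_\dag\cong\sR_\pi\cong\fE\fI(\sR_\pi)_\dag.\]
The four $\sA^\wedge$-bimodules here are projective over $\sO$. By
Proposition~\ref{prop:framed}(a), $\fE\fI(B_s)\cong\Gamma_\CE(\CR_s)$ and
$\fE\fI(\sR_\pi)\cong\Gamma_\CE(\CK_\pi)$.

{\it Step 3: Part (c).} Being a monoidal equivalence of abelian categories, $\fE$ respects derived
tensor products. Together with \eqref{eq:gamma}, this gives the last two equivalences in (c). The
functor $K^b(\SB)\to D^b(\HC_\e(0,0))$ induced by $\fI$ is monoidal, because diagonal bimodules
are flat. It is fully faithful by Lemma~\ref{lem:ext}. Its image is thick, since $K^b(\SB)$ is
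idempotent complete \cite[Theorem 2.8]{BS}. By Step 2 and Lemma~\ref{lem:generation}, it is
essentially surjective.

{\it Step 4: The image of $\fI$.} Let $M\in\Hilt_\e(0,0)$. By Step 3, $M\cong\fI(C^\bullet)$ in
the derived category for some $C^\bullet\in K^b(\SB)$. By Lemma~\ref{lem:ext}, this isomorphism is
a homotopy equivalence. As $M$ lies in degree $0$, it is a direct summand of $\fI(C^0)$. Since
$\SB$ is Karoubian, $M$ lies in the image of $\fI$.

{\it Step 5: Projective objects.} Let $Y=P^{0,-\rho}\star P^{-\rho,0}$. By Lemma~\ref{lem:rank},
$Y^\flat\cong\sR\otimes_\sS\sR$. Since $Y\star Z(0)\cong\bigoplus_{w\in W}Z(w\cdot0)$,
Lemma~\ref{lem:labels} shows that $\theta=1$ on $\BV(Y)$. Hence $Y\cong\fI(B_{w_0})$. The object
$Y$ is projective, because $\fE(Y)=\sA'f\otimes_\sO f\sA'$. Tensoring with a diagonal bimodule has
an exact right adjoint, so it preserves projectives. Thus $\fI(\sC_0)$ consists of projective
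objects.

Conversely, let $M\in\HC_\e(0,0)$ be projective. It lies in $\fI(\SB)$ by Lemma~\ref{lem:ext} and
Step 4. By Lemma~\ref{lem:generator}, it is a quotient, and hence a direct summand, of
\[\CP\star\CP^\vee\star M=\bigoplus_{\us,\us'\in\CJ}\Theta_\us\star Y\star\Theta_{\us'}^\vee\star M.\]
So $M$ lies in $\fI(\sC_0)$. This completes the proof of (b).
\end{proof}

\begin{Rem}
The equivalence (c) also matches $\CK_{\bar s}$ with a Rouquier complex. By (N2), $\CK_{\bar s}$
corresponds to a two-term complex $C=[\sR_1\xrightarrow{r\eta}B_s]$, where $r\in\sR$ and $\eta$
generates $\Hom(\sR_1,B_s)\cong\sR$. The group $\Hom(C,C[1])$ surjects onto $\sR/(r)$. It vanishes
because $C$ is invertible. So $r$ is a unit.
\end{Rem}

\end{document}
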